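\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Ly}{\mathcal{L}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\vep}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eqd}{\overset{\mathrm{(d)}}{=}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{Hyp}[prop]{Assumptions}
\theoremstyle{remark}
\newtheorem{Rem}[prop]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the regular expansion for the characteristic exponent of the Derrida--Hilhorst matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

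\begin{abstract}
The characteristic exponent of the transfer matrices of the random field Ising chain can be expanded in powers of a small parameter $\vep^2$, up to an order fixed by the positive root $\alpha$ of $\E[Z^\alpha]=1$, where $Z$ is the disorder. This was predicted by Derrida and Hilhorst and proved by Havret, who also bounded the remainder. We give a short and elementary proof of Havret's theorem. One polynomial identity produces the coefficients together with an exact remainder, and no renewal theory is needed to estimate it. The same argument shows that the remainder has exactly the conjectured order whenever $\E[Z^\alpha\log_+Z]$ is finite.
\newline
\noindent
\emph{AMS subject classification (2010 MSC):} 82B44, 60B20, 37H15.
\end{abstract}

\section{Introduction}

The free energy of a disordered chain is typically the growth rate of a product of random transfer matrices. We are concerned with the product that B.~Derrida and H.~Hilhorst \cite{DH} associated with the Ising chain in a random field. It also occurs in the two-dimensional model of B.~McCoy and T.~T.~Wu \cite{MW}.

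Given iid copies $(Z_n)$ of a positive random variable $Z$, and $\vep\in(0,1)$, set
\begin{equation}\label{eq:defL}
M_{n,\vep}=\begin{pmatrix}1&\vep\\ \vep Z_n&Z_n\end{pmatrix},
\qquad
\Ly(\vep)=\lim_{n\to+\infty}\frac1n\log\|M_{n,\vep}\cdots M_{1,\vep}\|.
\end{equation}
If $\E[\log_+Z]<+\infty$, this limit exists almost surely and is not random \cite{FK}. It is called the characteristic, or Lyapunov, exponent. The question is how it behaves as $\vep\to0$, which for the Ising chain is the limit of strong coupling.

\subsection{The conjecture and earlier results}

The following prediction comes from \cite{DH} (see also \cite{CLNP}). We use the formulation of \cite{Havret}.

\begin{conj}\label{conj}
Let $\log Z$ be nonarithmetic and let $\E[Z^\alpha]=1$ for some $\alpha\in(0,+\infty)$. There are positive constants $\ell_k$ and $C_Z$ such that, as $\vep\to0$,
\[
\Ly(\vep)=\sum_{k=1}^{\lceil\alpha\rceil-1}(-1)^{k+1}\ell_k\vep^{2k}
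+(-1)^{\lceil\alpha\rceil+1}\big(C_Z+o(1)\big)\times
\begin{cases}
\vep^{2\alpha}&\text{if $\alpha$ is not an integer},\\
\vep^{2\alpha}\log(1/\vep)&\text{if $\alpha$ is an integer}.
\end{cases}
\]
\end{conj}

G.~Genovese, G.~Giacomin and R.~Greenblatt \cite{GGG} proved this for $\alpha\in(0,1)$, when $Z$ has a regular, compactly supported density. Its analogue in the weak disorder limit holds for all $\alpha$ \cite{CGG}. More recent work \cite{GG,CGGH,Collin} deals with the critical case $\E[\log Z]=0$, which we do not consider.

The work closest to ours is that of B.~Havret \cite{Havret}. He established the polynomial part of the conjecture for every $\alpha$, and proved that the expansion goes no further. His upper bounds on the remainder have the predicted order. His lower bounds reach that order when $\alpha$ is an integer and $Z$ is bounded. Our purpose is to give a simpler proof of his main theorem. Matching lower bounds for all $\alpha$ come out of it as well. We do not prove the existence of the constant $C_Z$.

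\subsection{Assumptions and main result}

Write $m_\gamma=\E[Z^\gamma]$. The standing hypotheses are those of \cite{Havret}.

\begin{Hyp}\label{hyp}
The variable $Z$ is positive and not constant, $\E[\log Z]\in[-\infty,0)$, and $m_\delta<+\infty$ for some $\delta>0$.
\end{Hyp}

Let $\A=\{\gamma>0: m_\gamma<1\}$ and $\alpha=\sup\A$. The function $\gamma\mapsto m_\gamma$ is convex, and at the origin it has value $1$ and right derivative $\E[\log Z]<0$. Hence $\alpha>0$, and $\A$ is an interval with endpoints $0$ and $\alpha$. Moreover $\alpha=+\infty$ exactly when $Z\leqslant1$ almost surely.

The letters $c$ and $C$ denote positive constants that do not depend on $\vep$ and may change from line to line. We write $f\ll g$ when $f/g\to0$.

\begin{theorem}\label{thm}
To each integer $k\in\A$ corresponds a coefficient $\ell_k>0$, which is a rational function of $m_1,\dots,m_k$, such that the following holds as $\vep\to0$. For an integer $K\in\A\cup\{0\}$, define $R_K$ by
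\begin{equation}\label{eq:defR}
\Ly(\vep)=\sum_{k=1}^K(-1)^{k+1}\ell_k\vep^{2k}+(-1)^KR_K(\vep).
\end{equation}
Then $R_K$ is nonnegative, and it satisfies these bounds.
\begin{enumerate}
\item If $\alpha=+\infty$, then $R_K(\vep)=O(\vep^{2(K+1)})$ for every $K\geqslant0$.
\item If $\alpha$ is an integer and $m_\alpha=1$, then
\[
\vep^{2\alpha}\ll R_{\alpha-1}(\vep)\leqslant C\vep^{2\alpha}\log(1/\vep).
\]
If also $\E[Z^\alpha\log_+Z]<+\infty$, then $R_{\alpha-1}(\vep)\geqslant c\,\vep^{2\alpha}\log(1/\vep)$.
\item If $\alpha$ is finite but not an integer, and $m_\alpha=1$, then
\[
\vep^{2\lceil\alpha\rceil}\ll R_{\lfloor\alpha\rfloor}(\vep)\leqslant C\vep^{2\alpha}.
\]
If also $\E[Z^\alpha\log_+Z]<+\infty$, then $R_{\lfloor\alpha\rfloor}(\vep)\geqslant c\,\vep^{2\alpha}$.
\end{enumerate}
\end{theorem}

\begin{Rem}
This contains \cite[Theorem~1]{Havret}, from which it differs in two ways.
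\begin{enumerate}
\item In item 3, Havret assumes that $m_\gamma<+\infty$ for some $\gamma>\alpha$. This implies $\E[Z^\alpha\log_+Z]<+\infty$ and, by continuity, $m_\alpha=1$.
\item He states the last assertions of items 2 and 3 for bounded $Z$. In item 3 his bound is $c\,\vep^{2\theta}$ for some $\theta\in(\alpha,\lceil\alpha\rceil)$, which is weaker than $c\,\vep^{2\alpha}$.
\end{enumerate}
\end{Rem}

\subsection{Strategy of the proof and structure of the paper}

From now on $t=\vep^2$. As in \cite{DH,Havret}, we start from the formula $\Ly(\vep)=\E[\log(1+tX)]$, where
\[
X\eqd ZS,\qquad S=\frac{1+X}{1+tX},
\]
and $Z$ is independent of $S$. Section~\ref{sec:invariant} derives it from the ergodic theorem. The monotonicity of $X$ in $t$, on which we rely several times, was already noted in \cite{Havret}. The rest of the proof departs from \cite{Havret} at two points.

The first concerns the expansion (Section~\ref{sec:regular}). Havret obtains it from relations between the moments of $X$. He expands $(1+tX)^{-l}$ and follows the errors through two double inductions, one for the upper bound and one for the lower bound, the latter resting on his observation that all errors have the same sign. We keep $S$ as a second variable. The relation between $X$ and $S$ is then the polynomial equation
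\[
S-X=1-tXS,
\]
so no denominator has to be expanded. A single exact identity gives the coefficients, their positivity, the sign of the remainder and a two-sided bound on it in terms of the tail of $X$.

The second concerns that tail (Section~\ref{sec:tail}). In \cite{Havret} the upper bounds come from the renewal theorems of H.~Kesten \cite{Kesten} and A.~Grincevi\v{c}ius \cite{Grin}, and the quantitative lower bounds from an iteration suited to bounded $Z$. We apply the equation $X\eqd ZS$ to two test functions, $x^\alpha\wedge r$ for the upper bound and $x^\alpha$ for the lower bound. The idea of subtracting the two sides of a fixed point equation, to take advantage of $m_\alpha=1$, is borrowed from C.~Goldie \cite{Goldie}, but no renewal theorem is used.

Theorem~\ref{thm} is deduced in Section~\ref{sec:proof}. Apart from standard inequalities and convergence theorems, the only result we take for granted is Birkhoff's ergodic theorem.

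\section{The invariant measure and its first properties}\label{sec:invariant}

We construct $X$ by monotone backward iteration, a classical device \cite{Loynes}. Extend the iid sequence $(Z_n)$ to $n\in\mathbf{Z}$. For $t\in[0,1)$ and $x\geqslant0$, let $h_t(x)=(1+x)/(1+tx)$. This function is increasing in $x$ and nonincreasing in $t$, and $1\leqslant h_t(x)\leqslant(1+x)\wedge t^{-1}$. Set
\begin{equation}\label{eq:defX}
X_t^{(n)}=\lim_{N\to+\infty}Z_n\,h_t\Big(Z_{n-1}\,h_t\big(\cdots Z_{n-N}\,h_t(0)\cdots\big)\Big).
\end{equation}
The limit exists because the expression increases with $N$. We write $X_t=X_t^{(0)}$ and $S_t=h_t(X_t)$, and we take $Z=Z_1$, which is independent of both.

\begin{lem}\label{lem:X}
The variables $X_t$ are positive and almost surely finite, and the following holds.
\begin{enumerate}[label=(\alph*)]
\item $X_t^{(n+1)}=Z_{n+1}h_t(X_t^{(n)})$. In particular $X_t\eqd ZS_t$.
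\item $X_t$ and $S_t$ are nonincreasing in $t$, and $X_t\uparrow X_0$ as $t\downarrow0$.
\item $\E[X_0^\gamma]$ is finite if $m_\gamma<1$. It is infinite if $\gamma\geqslant1$ and $m_\gamma\geqslant1$.
\end{enumerate}
\end{lem}

\begin{proof}
For $t=0$, \eqref{eq:defX} reads $X_0=Z_0+Z_0Z_{-1}+Z_0Z_{-1}Z_{-2}+\cdots$. Therefore
\[
\E[X_0^\gamma]\leqslant\sum_{k\geqslant1}m_\gamma^k\quad(\gamma\leqslant1),
\qquad\qquad
\sum_{k\geqslant1}m_\gamma^k\leqslant\E[X_0^\gamma]\leqslant\Big(\sum_{k\geqslant1}m_\gamma^{k/\gamma}\Big)^\gamma\quad(\gamma\geqslant1).
\]
This proves (c), and shows that $X_0$ is almost surely finite, since $\A$ is not empty. For fixed $N$, the expression in \eqref{eq:defX} is continuous and nonincreasing in $t$. Exchanging the two increasing limits $N\uparrow+\infty$ and $t\downarrow0$ gives (b). In particular $Z_0\leqslant X_t\leqslant X_0$. Finally (a) follows from the continuity of $h_t$.
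\end{proof}

\begin{lem}\label{lem:L}
For $\vep\in(0,1)$ and $t=\vep^2$, one has $\Ly(\vep)=\E[\log(1+tX_t)]$.
\end{lem}

\begin{proof}
As a norm on vectors and matrices, take the sum of the absolute values of the entries. Let $v_n$ be the column vector $(1,\vep X_t^{(n)})$. By Lemma~\ref{lem:X}(a), $M_{n+1,\vep}v_n=(1+tX_t^{(n)})v_{n+1}$, so that
\[
\log\|M_{n,\vep}\cdots M_{1,\vep}v_0\|=\sum_{k=0}^{n-1}\log(1+tX_t^{(k)})+\log(1+\vep X_t^{(n)}).
\]
The sequence $(X_t^{(n)})_n$ is stationary and ergodic, being a function of the shifts of an iid sequence. Moreover $\log(1+X_t)$ is integrable, by Lemma~\ref{lem:X}(b) and (c). By Birkhoff's theorem, the sum divided by $n$ tends almost surely to $\E[\log(1+tX_t)]$, and the last term is $o(n)$. It remains to note that, for a matrix $A$ with positive entries, $\|Av_0\|/\|A\|$ lies between the two entries of $v_0$, which are positive.
\end{proof}

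\section{Regular expansion with an exact remainder}\label{sec:regular}

In this section $t\in(0,1)$, and we write $X$ and $S$ for $X_t$ and $S_t$. For an integer $k\geqslant0$, let
\begin{equation}\label{eq:defJ}
J_k(t)=\E\left[\int_0^{X}\frac{x^k}{1+tx}\dd x\right]=\int_0^{+\infty}\frac{x^k}{1+tx}\,\PP(X>x)\dd x .
\end{equation}
The next result reduces Theorem~\ref{thm} to the study of this integral.

\begin{prop}\label{prop}
There are coefficients $\ell_k>0$ as in Theorem~\ref{thm} such that, for every integer $K\in\A\cup\{0\}$ and all $\vep\in(0,1)$, the remainder in \eqref{eq:defR} satisfies
\begin{equation}\label{eq:RJ}
t^{K+1}J_K(t)\leqslant R_K(\vep)\leqslant C\,t^{K+1}\big(1+J_K(t)\big).
\end{equation}
\end{prop}

Fix such a $K$. For $1\leqslant d\leqslant K$ set $b_d=m_d/(1-m_d)>0$. Let $\Pol_n$ be the set of polynomials in two variables $x,s$ with nonnegative coefficients and total degree at most $n$. Write $\langle f\rangle=\E[f(X,S)]$. This is finite for $f\in\Pol_K$ and for $f\in s\Pol_K$, because $S\leqslant1/t$ and $\E[X^K]<+\infty$.

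Define a linear operator $D$ on polynomials of degree at most $K$ by $D1=0$ and
\[
D(x^js^{d-j})=\sum_{i=0}^{d-1}\big(b_d+\mathbf{1}_{i\geqslant j}\big)\,x^is^{d-1-i}
\qquad(1\leqslant d\leqslant K,\ 0\leqslant j\leqslant d).
\]
It lowers the degree and preserves nonnegativity of the coefficients. Hence the sums
\[
\lambda(f)=\sum_{i\geqslant0}(D^if)(0,0),\qquad Tf=xs\sum_{i\geqslant1}D^if
\]
have finitely many nonzero terms, and $T$ maps $\Pol_n$ into $s\Pol_n\subset\Pol_{n+1}$ for $n\leqslant K$. Neither $\lambda$ nor $T$ depends on $t$.

\begin{lem}\label{lem:key}
For every $f\in\Pol_K$, one has $\langle f\rangle+t\langle Tf\rangle=\lambda(f)$.
\end{lem}

\begin{proof}
Let $f=x^js^{d-j}$ with $d\geqslant1$. The product $(s-x)Df$ telescopes:
\[
(s-x)Df=f-x^d+b_d(s^d-x^d).
\]
Since $X\eqd ZS$, we have $\langle x^d\rangle=m_d\langle s^d\rangle$, that is, $\langle x^d\rangle=b_d\langle s^d-x^d\rangle$. Thus $\langle f\rangle=\langle(s-x)Df\rangle$. Now use $S-X=1-tXS$. By linearity, every $f\in\Pol_K$ satisfies
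\[
\langle f\rangle=f(0,0)+\langle Df\rangle-t\langle xs\,Df\rangle .
\]
Write this for $f,Df,\dots,D^Kf$ and add the results.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Set $p_0=0$ and, for $1\leqslant k\leqslant K$,
\begin{equation}\label{eq:defl}
p_k=\frac{x^k}{k}+Tp_{k-1}\in\Pol_k,\qquad \ell_k=\lambda(p_k).
\end{equation}
By construction $\ell_k$ is a polynomial in $b_1,\dots,b_k$ with rational coefficients, and it does not depend on $K$. It is therefore a rational function of $m_1,\dots,m_k$.

Let $\rho_k=J_k(t)+\langle Tp_k\rangle>0$. From \eqref{eq:defJ} we get $tJ_0(t)=\E[\log(1+tX)]$ and $J_{k-1}(t)+tJ_k(t)=\langle x^k/k\rangle$. So Lemmas~\ref{lem:L} and~\ref{lem:key} give
\[
\Ly(\vep)=t\rho_0,\qquad\quad
\rho_{k-1}+t\rho_k=\langle p_k\rangle+t\langle Tp_k\rangle=\ell_k\quad(1\leqslant k\leqslant K).
\]
This shows that $\ell_k>0$. Substituting $\rho_{k-1}=\ell_k-t\rho_k$ for $k=1,\dots,K$ in turn, we obtain \eqref{eq:defR} with
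\begin{equation}\label{eq:exact}
R_K(\vep)=t^{K+1}\rho_K=t^{K+1}\big(J_K(t)+\langle Tp_K\rangle\big).
\end{equation}
The lower bound in \eqref{eq:RJ} follows. For the upper bound, recall that $Tp_K\in s\Pol_K$ and $S\leqslant1+X$. Hence
\[
\langle Tp_K\rangle\leqslant C\,\E\big[S(1+X)^K\big]=C\,\E\left[\frac{(1+X)^{K+1}}{1+tX}\right]
\leqslant 2^KC\left(1+\E\left[\frac{X^{K+1}}{1+tX}\right]\right),
\]
and the last expectation is at most $(K+1)J_K(t)$ by \eqref{eq:defJ}.
\end{proof}

\begin{Rem}
The first steps of \eqref{eq:defl} are $p_1=x$ and $p_2=\frac12x^2+b_1xs$. They give $\ell_1=b_1$ and $\ell_2=b_1^2+\frac12b_2(1+2b_1)^2$, in agreement with the values in \cite{Havret}.
\end{Rem}

\section{Tail of the invariant measure}\label{sec:tail}

In Sections~\ref{sec:upper} and~\ref{sec:lower} we assume that $\alpha$ is finite and $m_\alpha=1$.

\subsection{Upper bound}\label{sec:upper}

Both $X_t$ and $S_t$ are at most $1+X_0$, so it is enough to bound the tail of this variable. When $\E[Z^\alpha\log_+Z]$ is finite, the next lemma is a weak form of the results of \cite{Kesten,Grin,Goldie}. The direct proof below does not need that condition.

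\begin{lem}\label{lem:upper}
For all $x>0$, one has $\PP(1+X_0>x)\leqslant Cx^{-\alpha}$.
\end{lem}

\begin{proof}
Let $U=(1+X_0)^\alpha$, so that $X_0^\alpha\eqd Z^\alpha U$. The difference $U-X_0^\alpha$ is at most $1$ if $\alpha\leqslant1$, and at most $\alpha(1+X_0)^{\alpha-1}$ otherwise. By Lemma~\ref{lem:X}(c), its expectation $a$ is finite. For $r,u>0$ set
\[
\psi_r(u)=u\wedge r-\E[(Z^\alpha u)\wedge r].
\]
Then $\psi_r\geqslant0$ by Jensen's inequality, since $m_\alpha=1$, and
\[
\E[\psi_r(U)]=\E[U\wedge r-X_0^\alpha\wedge r]\leqslant a .
\]
Since $\PP(Z<1)>0$, we can choose $q>1$ such that $\kappa=\E[(1-qZ^\alpha)_+]$ is positive. For $u\in[r,qr]$ we have $\psi_r(u)=\E[(r-Z^\alpha u)_+]\geqslant\kappa r$. Consequently
\[
\PP(r\leqslant U\leqslant qr)\leqslant\frac{a}{\kappa r}.
\]
Summing this bound over $r,qr,q^2r,\dots$ gives $\PP(U\geqslant r)\leqslant C/r$. Take $r=x^\alpha$.
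\end{proof}

\subsection{Lower bound}\label{sec:lower}

Havret pointed out that a lower bound of order $t^\alpha$ on the tail of $X_t$ at scale $1/t$ would make his estimates sharp \cite[Section~1.3]{Havret}. We prove such a bound, and extend it to smaller scales by monotonicity.

\begin{lem}\label{lem:lower}
If $\E[Z^\alpha\log_+Z]<+\infty$, there exist $c>0$ and $\eta\in(0,1)$ such that
\[
\PP(X_t>x)\geqslant cx^{-\alpha}\qquad\text{for all }t\in(0,1)\text{ and }1\leqslant x\leqslant\eta/t .
\]
\end{lem}

\begin{proof}
Write $X=X_t$ and $S=S_t$. Since $m_\alpha=1$ and $S$ is bounded, $\E[X^\alpha]=\E[S^\alpha]<+\infty$. Subtract $\E[X^\alpha(1+tX)^{-\alpha}]$ from both sides, then use $t\leqslant1$ and $X\leqslant X_0$:
\[
\E\big[X^\alpha\big(1-(1+tX)^{-\alpha}\big)\big]
=\E\left[\frac{(1+X)^\alpha-X^\alpha}{(1+tX)^\alpha}\right]
\geqslant\E\left[1-\Big(\frac{X_0}{1+X_0}\Big)^\alpha\right]>0 .
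\]
For $y\geqslant0$ one has $1-(1+y)^{-\alpha}\leqslant(\alpha\vee1)\,y/(1+y)$. Hence, for some $c_0>0$ independent of $t$,
\begin{equation}\label{eq:balance}
c_0\leqslant\E\left[X^\alpha\frac{tX}{1+tX}\right]=\E[Z^\alpha g_Z(S)],
\qquad\text{where}\quad g_z(s)=s^\alpha\frac{tzs}{1+tzs}.
\end{equation}
The function $g_z$ vanishes at $0$, and it satisfies $g_z(1/t)\leqslant t^{-\alpha}$ and $0\leqslant g_z'(s)\leqslant(\alpha+1)s^\alpha\,tz/(1+tzs)$. Let $\eta\in(0,1)$. Cut the following integral at $\eta/t$, and apply Lemma~\ref{lem:upper} to the first part:
\[
\E[g_z(S)]=\int_0^{1/t}g_z'(s)\,\PP(S>s)\dd s\leqslant C\log(1+\eta z)+t^{-\alpha}\,\PP(S>\eta/t).
\]
Here $C$ does not depend on $t$, $z$ or $\eta$. Inserting this into \eqref{eq:balance} gives
\[
c_0\leqslant C\,\E[Z^\alpha\log(1+\eta Z)]+t^{-\alpha}\,\PP(S>\eta/t).
\]
By dominated convergence, we can fix $\eta$ so that the first term is at most $c_0/2$. Then
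\[
\PP(S_t>\eta/t)\geqslant\frac{c_0}{2}\,t^\alpha\qquad\text{for every }t\in(0,1).
\]
Now let $1\leqslant x\leqslant\eta/t$, and apply this at $t'=\eta/x\in[t,1)$. Since $X_t\eqd ZS_t$ and $S_t\geqslant S_{t'}$,
\[
\PP(X_t>x)\geqslant\PP(Z\geqslant1)\,\PP(S_{t'}>x)\geqslant\PP(Z\geqslant1)\,\frac{c_0}{2}\Big(\frac{\eta}{x}\Big)^\alpha .
\]
Finally $\PP(Z\geqslant1)>0$, because $m_\alpha=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}\label{sec:proof}

Proposition~\ref{prop} provides the coefficients and the sign of $R_K$, and leaves us to estimate $J_K(t)$. By Lemma~\ref{lem:X}(b) and monotone convergence,
\begin{equation}\label{eq:Jlim}
J_K(t)\uparrow\frac{\E[X_0^{K+1}]}{K+1}\qquad\text{as }t\downarrow0 .
\end{equation}
If $\alpha=+\infty$, this limit is finite by Lemma~\ref{lem:X}(c), and item 1 follows from \eqref{eq:RJ}.

Suppose now that $\alpha$ is finite and $m_\alpha=1$. Let $K=\lceil\alpha\rceil-1$, so that $K<\alpha\leqslant K+1$. Then $m_{K+1}\geqslant1$, the limit \eqref{eq:Jlim} is infinite, and \eqref{eq:RJ} gives
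\[
R_K(\vep)\gg t^{K+1}=\vep^{2\lceil\alpha\rceil}.
\]
Set $\omega(t)=\log(1/t)$ if $\alpha=K+1$, and $\omega(t)=t^{\alpha-K-1}$ otherwise. By \eqref{eq:defJ} and Lemma~\ref{lem:upper}, for small $t$,
\[
J_K(t)\leqslant1+C\int_1^{1/t}x^{K-\alpha}\dd x+\frac Ct\int_{1/t}^{+\infty}x^{K-\alpha-1}\dd x\leqslant C\,\omega(t).
\]
If $\E[Z^\alpha\log_+Z]$ is finite, Lemma~\ref{lem:lower} gives, for small $t$,
\[
J_K(t)\geqslant c\int_1^{\eta/t}x^{K-\alpha}\dd x\geqslant c\,\omega(t).
\]
The quantity $t^{K+1}\omega(t)$ equals $2\vep^{2\alpha}\log(1/\vep)$ when $\alpha$ is an integer, and $\vep^{2\alpha}$ otherwise. Items 2 and 3 therefore follow from \eqref{eq:RJ}. \qed

\end{document}
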